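\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\we}{\mathrm{W}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\wM}{\widehat{M}}
\newcommand{\tH}{\widetilde{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
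\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{Acceptability and local converse theorems over every local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any non Archimedean local field and $G$ a split connected reductive group over $F$. We prove that twisted gamma factors determine the generic Langlands parameters of $G$ if and only if the dual group of $G$ is acceptable. The ``if'' part is a theorem of Matringe, and the ``only if'' part answers his question. We also disprove, over every $F$, his conjecture that the ``if'' part extends to quasi-split groups, and we find all semi-simple quasi-split groups with acceptable dual group for which the converse theorem holds.
\end{abstract}

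\maketitle

\section{Introduction}

A local converse theorem recovers a generic representation from its twisted gamma factors. For $\GL_n$ over a non Archimedean local field $F$ this is due to Henniart \cite{Hen}, and in sharp form to Chai \cite{Chai} and Jacquet and Liu \cite{JL}. In \cite{Mat}, Matringe studied the problem for Langlands parameters, where it makes sense for any quasi-split connected reductive group $G$ over $F$. Call two parameters $\phi_1,\phi_2:\WD_F\to{}^LG$ \emph{$\gamma$-equivalent} if
\[\gamma(s,(r\circ\phi_1)\otimes\tau,\psi)=\gamma(s,(r\circ\phi_2)\otimes\tau,\psi)\]
for all irreducible representations $r$ of ${}^LG$ and $\tau$ of $\WD_F$. We say that \emph{the converse theorem holds for $G$} if $\gamma$-equivalent generic parameters are always $\wG$-conjugate.

The main result of \cite{Mat} is that the converse theorem holds if $G$ is split and $\wG$ is acceptable. Following Larsen \cite{La1}, this means that two homomorphisms from a finite group to $\wG$ are conjugate as soon as they are conjugate element by element. Matringe asks in \cite[Remark 7.5]{Mat} whether the converse theorem fails for every unacceptable $\wG$, for some $F$ or even for all $F$. The necessity of acceptability is also recorded as open by Adrian and Stevens \cite{AS}. The earlier results that we know of concern particular groups. Failure for $\SO_{2n}$, $n\geq 3$, is proved in \cite[Proposition 7.3]{Mat} when the residual cardinality $q$ is $1$ modulo $4$, using an example of Weidner \cite{Wei}, and in \cite{AS} for $p$-adic fields with $q\equiv 3$ modulo $4$. Chenevier and Gan \cite{CG} classify the unacceptable homomorphisms to $\Spin_7$, and study those from Weil groups of $p$-adic fields. We answer the question in its strongest form.

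\begin{thmA}
Let $F$ be any non Archimedean local field and $G$ any split connected reductive group over $F$. The converse theorem holds for $G$ if and only if $\wG$ is acceptable. When it fails, it fails for two parameters which are trivial on $\SL_2(\BC)$ and have finite image.
\end{thmA}

Thus the only split almost simple groups with a converse theorem are $\PGL_n$, $\SO_{2n+1}$, $\Sp_{2n}$ and $\mathrm{G}_2$, whatever the field. For instance it fails for $\SL_n(F)$ for every $n\geq3$ and every $F$.

Acceptable groups were classified by Yu \cite{Yu}, after Larsen \cite{La1,La2} and Griess \cite{Gri}. Our reduction to a short list of minimal groups, in Section \ref{sec main}, follows Yu's. The difficulty is that the finite groups used there to prove unacceptability are not in general quotients of $\we_F$. For example, the standard counterexample for $\PGL_\ell$, with $\ell$ an odd prime (\cite{Bla}, \cite{Yu}), uses $(\BZ/\ell\BZ)^2$. This is a quotient of $\we_F$ only if $\ell$ divides $q(q-1)$. In Section \ref{sec unacc} we replace these examples by others, built from unramified characters, quadratic characters and dihedral representations, which exist over every $F$. For $\PGL_\ell$ we use $\BZ/\ell\BZ\times(\BZ/2\BZ)^2$.

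Matringe also conjectured that his theorem extends to all quasi-split $G$ with acceptable dual group, with conjugacy under ${}^LG$ as conclusion \cite[Conjecture 6.1]{Mat}. For a separable quadratic extension $E/F$, write $\PU_n(E/F)$ for the quasi-split adjoint unitary group, and $\SO_4(E/F)$ for the non split quasi-split special orthogonal group split by $E$.

\begin{thmB}
The conjecture is false over every $F$: it fails for $\PU_{2k}(E/F)$ for all $k\geq2$ and all $E$. More precisely, let $G$ be quasi-split and semi-simple, with $\wG$ acceptable. Then the converse theorem holds for $G$ if and only if no direct factor of $G$ is a Weil restriction of a group $\PU_{2k}$ with $k\geq 2$, or of a non split $\SO_4$.
\end{thmB}

Section \ref{sec qs} also computes the obstruction for tori and treats the types ${}^2D_n$ and ${}^2E_6$. It ends with a non split group with unacceptable dual group for which the converse theorem holds exactly when $q$ is odd. So neither implication of Theorem A extends to non split groups, and we do not obtain a classification of all of these. All our statements concern parameters, and our counterexamples are in general not discrete.

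\section{Preliminaries}

The field $F$ has arbitrary characteristic and residual characteristic $p$. We set $\WD_F=\we_F\times\SL_2(\BC)$, and write $d:\we_F\to\BZ$ for the degree map. We identify characters of $\we_F$ and of $F^\times$, and write $\chi\rho$ for the twist of $\rho$ by a character $\chi$. A quadratic character has order exactly two. Every $F$ has an unramified and a ramified quadratic character, so every separable quadratic extension lies in a biquadratic one. Dual groups are identified with their complex points.

\subsection{Parameters}
Let ${}^LG=\wG\rtimes\we_F$. Its \emph{finite form} is $\wG\rtimes\Gal(K/F)$, where $K$ is the splitting field of $G$. Representations of ${}^LG$ are finite dimensional, semi-simple, algebraic on $\wG$ and smooth on $\we_F$. A \emph{semi-simple homomorphism} $\varphi:\we_F\to{}^LG$ is a continuous homomorphism over $\we_F$ whose image in the finite form consists of semi-simple elements. We say that $\varphi$ has \emph{finite image} if its image in the finite form is finite. For split $G$ we view $\varphi$ as a homomorphism to $\wG$.

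A parameter $\phi:\WD_F\to{}^LG$ has a Weil--Deligne parameter $(\varphi,N)$, and we call $\varphi$ its \emph{semi-simple part}. It is \emph{generic} if its adjoint $L$-factor is holomorphic at $s=1$. A semi-simple homomorphism with finite image, extended trivially to $\SL_2(\BC)$, is tempered and therefore generic. We use the following two known facts.

\begin{thm}\label{thm known}
\begin{enumerate}
\item (\cite[Theorem 3.3]{Mat}, from \cite{Hen}.) Two semi-simple representations of $\WD_F$ of the same dimension have the same gamma factors after every irreducible twist if and only if their semi-simple parts are isomorphic.
\item (\cite[Proposition 6.10]{DHKM}.) Taking semi-simple parts is a bijection from $\wG$-conjugacy classes of generic parameters to $\wG$-conjugacy classes of semi-simple homomorphisms.
\end{enumerate}
\end{thm}

\subsection{Acceptability}
\begin{df}
Two semi-simple homomorphisms $\varphi,\varphi':\we_F\to{}^LG$ are \emph{locally conjugate} if $\varphi(w)$ and $\varphi'(w)$ are $\wG$-conjugate for each $w\in\we_F$. They form an \emph{unacceptable pair} if they are locally conjugate but not $\wG$-conjugate. A complex connected reductive group $H$ is \emph{$F$-unacceptable} if there is an unacceptable pair $\we_F\to H$ with finite images.
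\end{df}

\begin{thm}\label{thm acc}
Let $H$ be a complex connected reductive group.
\begin{enumerate}
\item (\cite[Theorem 1.1]{Yu}, see \cite[Section 4]{Mat}.) The group $H$ is acceptable if and only if $H^{\der}$ is a direct product of groups among $\SL_n$, $\Sp_{2n}$, $\SO_{2n+1}$, $\mathrm{G}_2$ and $\SO_4$.
\item (\cite[Theorem 5.3]{Mat}.) If $H$ is acceptable, locally conjugate semi-simple homomorphisms $\we_F\to H$ are conjugate.
\end{enumerate}
\end{thm}

\section{Gamma factors and local conjugacy}\label{sec gamma}

We show that $\gamma$-equivalence amounts to local conjugacy. For split groups this is in \cite{Mat}. The general case, left open in \cite[Remark 6.4]{Mat}, is needed only in Section \ref{sec qs}.

\begin{lem}\label{lm ind}
Let $L/F$ be finite separable, and let $\rho_1,\rho_2$ be semi-simple representations of $\we_L$. If $\Ind_{\we_L}^{\we_F}(\mu\rho_1)\simeq\Ind_{\we_L}^{\we_F}(\mu\rho_2)$ for all finite order characters $\mu$ of $\we_L$, then $\rho_1\simeq\rho_2$.
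\end{lem}
\begin{proof}
Let $K/F$ be finite Galois and contain $L$, and put $\mu_K=\mu\circ N_{K/L}$. Take $g\in\Gal(K/F)$ outside $\Gal(K/L)$. The map $x\mapsto N_{K/L}(g(x)/x)$ on $K^\times$ is given by a nonzero element of $\BZ[\Gal(K/F)]$. By algebraic independence of automorphisms, its image is infinite. Finite order characters separate the points of $L^\times$, so the homomorphism $\mu\mapsto(\mu_K\circ g)/\mu_K$ has infinite image. No group is a finite union of cosets of subgroups of infinite index \cite{Neu}. Hence we can choose $\mu$ such that all the characters $(\mu_K\circ g)/\mu_K$ avoid any given finite set.

Let $\pi$ be an irreducible constituent of $\rho_1\oplus\rho_2$. Compute
\[\dim\Hom_{\we_F}(\Ind(\mu\pi),\Ind(\mu\rho_i))\]
by Mackey's formula. Restricting to $\we_K$, we see that a non trivial double coset contributes only if the corresponding $(\mu_K\circ g)/\mu_K$ lies in a finite set independent of $\mu$. For suitable $\mu$ this dimension is thus the multiplicity of $\pi$ in $\rho_i$, for $i=1,2$. So these multiplicities agree.
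\end{proof}

\begin{prop}\label{prop gamma}
Let $G$ be quasi-split. Two parameters are $\gamma$-equivalent if and only if their semi-simple parts are locally conjugate. Consequently the converse theorem holds for $G$ if and only if there is no unacceptable pair $\we_F\to{}^LG$.
\end{prop}
\begin{proof}
Let $\varphi_1,\varphi_2$ be the semi-simple parts. By Theorem \ref{thm known}(1), $\gamma$-equivalence means that $r\circ\varphi_1\simeq r\circ\varphi_2$ for all representations $r$ of ${}^LG$. Local conjugacy implies this, by comparing traces.

Conversely, fix $w\in\we_F$. Let $K$ be the splitting field of $G$, define $L$ by $\we_L=\langle w\rangle\we_K$, and put $R=\wG\rtimes\Gal(K/L)$. Let $r_0$ be an algebraic representation of $R$ and $\mu$ a finite order character of $\we_L$. If $r$ is induced from the representation $\mu r_0$ of $\wG\rtimes\we_L$, then $r\circ\varphi_i$ is induced from $\mu(r_0\circ\varphi_i|_{\we_L})$. By Lemma \ref{lm ind}, the images $x_1,x_2\in R$ of $\varphi_1(w),\varphi_2(w)$ have the same trace in every $r_0$.

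Since $R$ is linearly reductive, these traces span the invariant regular functions on $R$, which separate closed conjugacy classes. Semi-simple classes are closed, also when $R$ is disconnected \cite[Theorem 9.2]{BoL}. So $x_1$ and $x_2$ are $R$-conjugate. As $R=\wG\langle x_1\rangle$, they are $\wG$-conjugate, and so are $\varphi_1(w)$ and $\varphi_2(w)$. The last assertion follows from Theorem \ref{thm known}(2).
\end{proof}

\section{Levi subgroups and dihedral representations}

The first lemma is an analogue of \cite[Lemma 2.3]{Yu}. Yu enlarges the source group, which we cannot do, so we use an unramified twist instead.

\begin{lem}\label{lm levi}
Let $\wM$ be a $\we_F$-stable standard Levi subgroup of $\wG$, such that $\we_F$ acts trivially on its connected center $Z$. If $\wM^{\der}\rtimes\we_F$ has an unacceptable pair with finite images, then so does ${}^LG$. In particular, a group $H$ is $F$-unacceptable if the derived group of one of its Levi subgroups is.
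\end{lem}
\begin{proof}
Let $(\varphi,\varphi')$ be the pair, and let $e\geq 1$ kill both images in the finite form. Choose a cocharacter $\lambda$ of $Z$ with centralizer $\wM$, and put $z=\lambda(\zeta)$, where $\zeta$ is a root of unity of large prime order. In a fixed faithful representation of $\wG$, the eigenspaces of $z^e$ are then the weight spaces of $\lambda$. So the centralizer of $z^e$ is $\wM$.

As $z$ is central in $\wM\rtimes\we_F$, the maps $w\mapsto z^{d(w)}\varphi(w)$ and $w\mapsto z^{d(w)}\varphi'(w)$ are locally conjugate homomorphisms with finite image. Suppose that $g\in\wG$ conjugates the first to the second. Evaluating at the $e$-th power of a Frobenius element shows that $g$ commutes with $z^e$. Hence $g\in\wM=Z\wM^{\der}$, and $\varphi,\varphi'$ are $\wM^{\der}$-conjugate, a contradiction.
\end{proof}

Let $\alpha$ be a quadratic character of $\we_F$, let $E/F$ be the corresponding extension, and let $s$ generate $\Gal(E/F)$. We call $\sigma=\Ind_{\we_E}^{\we_F}\chi$ \emph{dihedral of type $\alpha$} if $\chi$ has finite order and $(\chi/\chi^s)^2\neq\one$.

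\begin{lem}\label{lm dih}
For every finite order character $\delta$ of $\we_F$ there is a dihedral representation of type $\alpha$ with determinant $\delta$. A dihedral representation $\sigma$ of type $\alpha$ has the following properties.
\begin{enumerate}
\item If $\alpha(w)=-1$ then $\sigma(w)$ has trace zero, so it is $\SL_2$-conjugate to $-\sigma(w)$.
\item We have $\sigma\otimes\sigma^\vee\simeq\one\oplus\alpha\oplus\tau$, where $\tau$ is irreducible and orthogonal, of dimension two and determinant $\alpha$.
\item The representation $\sigma$ is irreducible, and $\kappa\sigma\simeq\sigma$ if and only if $\kappa\in\{\one,\alpha\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The determinant of $\Ind\chi$ is $\alpha\cdot\chi|_{F^\times}$. Extend $\alpha\delta$ to a character $\chi$ of $E^\times$. It has finite order because $E^\times/F^\times$ is profinite. Multiplying $\chi$ by a character $\kappa$ of $E^\times/F^\times$ multiplies $(\chi/\chi^s)^2$ by $\kappa^4$. By Hilbert 90, $E^\times/F^\times$ is isomorphic to an infinite subgroup of $E^\times$, so it is not killed by $4$. Thus some $\kappa^4$ is non trivial, and we can arrange that $(\chi/\chi^s)^2\neq\one$. Property (1) is clear, (2) holds with $\tau=\Ind(\chi/\chi^s)$, and (3) follows from (2).
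\end{proof}

The last lemma is the usual mechanism for even orthogonal groups (see \cite{Wei}).

\begin{lem}\label{lm orth}
Let $\rho:\we_F\to\OO_{2n}$ have finite image and no non degenerate invariant subspace of odd dimension. Suppose that every $\rho(w)$ has $1$ or $-1$ as an eigenvalue. If $h\in\OO_{2n}$ has determinant $-1$, then $\rho$ and $h\rho h^{-1}$ are locally, but not globally, conjugate under $\SO_{2n}$.
\end{lem}
\begin{proof}
The eigenspaces of $\rho(w)$ for $\pm1$ are non degenerate. So $\rho(w)$ commutes with a reflection, which gives local conjugacy. Global conjugacy would give an isometry of determinant $-1$ commuting with $\rho$. Its generalized eigenspace for $-1$ would be invariant, non degenerate and of odd dimension.
\end{proof}

\section{Unacceptable parameters}\label{sec unacc}

In this section $\alpha_1,\alpha_2,\alpha_3$ are the three quadratic characters of a biquadratic extension of $F$. At any $w\in\we_F$, either none or exactly two of them take the value $-1$. We let $\sigma_i:\we_F\to\SL_2$ be dihedral of type $\alpha_i$.

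\subsection{Quotients of odd order}

\begin{prop}\label{prop odd}
Let $\ell$ be an odd prime and $r\geq1$. Let $C\subset\mu_\ell^r$ be a subgroup whose first projection is non trivial. Then $\SL_\ell^r/C$ is $F$-unacceptable.
\end{prop}
\begin{proof}
Let $\eta$ be an unramified character of order $\ell$. For $j\in\BZ/\ell\BZ$ define characters $\chi_j,\chi_j'$ by
\[(\chi_0,\chi_1,\chi_2)=(\alpha_1,\alpha_2,\alpha_3),\qquad(\chi'_0,\chi'_1,\chi'_2)=(\alpha_3,\alpha_2,\alpha_1),\]
and $\chi_j=\chi_j'=\one$ for the other $j$. The representations
\[\rho=\bigoplus_j\chi_j\eta^j,\qquad\rho'=\bigoplus_j\chi'_j\eta^j,\qquad\beta=\bigoplus_j\eta^j\]
have trivial determinant. Let $\varphi$ and $\varphi'$ be the images of $(\rho,\beta,\dots,\beta)$ and $(\rho',\beta,\dots,\beta)$ in $\SL_\ell^r/C$.

Fix $w$. The set $J=\{j:\chi_j(w)=-1\}$ is empty or has two elements, and the corresponding set for $\chi'$ is $2-J$. Since $2-\{a,b\}=\{a,b\}+(2-a-b)$, there is $t$ such that $\chi'_j(w)=\chi_{j-t}(w)$ for all $j$. Hence $\rho'(w)$ is conjugate to $\eta(w)^t\rho(w)$. If $\eta(w)=1$, it follows that $\varphi(w)$ and $\varphi'(w)$ are conjugate. Otherwise $\beta(w)$ is conjugate to all its multiples by $\mu_\ell$. We then reach the same conclusion by using an element of $C$ with first coordinate $\eta(w)^t$.

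Suppose that $\varphi$ and $\varphi'$ are conjugate. Projecting to the first factor $\PGL_\ell$ gives $\rho'\simeq\kappa\rho$ for some character $\kappa$, and $\kappa^\ell=\one$ by taking determinants. As $\kappa$ is also a power of $\eta$ times a character of order at most two, we have $\kappa=\eta^t$ for some $t$. Comparing constituents gives $\chi'_j=\chi_{j-t}$ for all $j$. The case $j=1$ forces $t=0$. The case $j=0$ then gives $\alpha_3=\alpha_1$, which is false.
\end{proof}

\subsection{Symplectic and spin groups}

\begin{prop}\label{prop sp}
The following groups are $F$-unacceptable:
\begin{enumerate}
\item $(\Sp_{2n_1}\times\dots\times\Sp_{2n_k})/\langle(-1,\dots,-1)\rangle$, whenever $n_1+\dots+n_k\geq3$;
\item $\Spin_7$ and $\Spin_8$.
\end{enumerate}
\end{prop}
\begin{proof}
For $r\geq3$, consider the two homomorphisms
\[\varphi=(\sigma_1,\sigma_2,\sigma_3,\dots,\sigma_3),\qquad\varphi'=(\alpha_2\sigma_1,\sigma_2,\sigma_3,\dots,\sigma_3)\]
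to $A_r=\SL_2^r/\langle(-1,\dots,-1)\rangle$. We check that they are locally conjugate. They agree at $w$ if $\alpha_2(w)=1$. If $\alpha_2(w)=\alpha_1(w)=-1$, apply Lemma \ref{lm dih}(1) in the first coordinate. If $\alpha_2(w)=\alpha_3(w)=-1$, then in $A_r$ we have
\[\varphi'(w)=(\sigma_1(w),-\sigma_2(w),-\sigma_3(w),\dots,-\sigma_3(w)),\]
and we apply the lemma in all the other coordinates.

(1) Take $r=\sum n_i$. The group in question contains $A_r$ and maps to $\PGL_{2r}$. So it is enough to see that there is no character $\kappa$ with
\[\alpha_2\sigma_1\oplus\sigma_2\oplus\sigma_3^{\oplus(r-2)}\simeq\kappa\big(\sigma_1\oplus\sigma_2\oplus\sigma_3^{\oplus(r-2)}\big).\]
Twisting preserves the type of a dihedral representation, and Lemma \ref{lm dih}(3) shows that different types are not isomorphic. We would therefore have $\kappa\sigma_2\simeq\sigma_2$ and $\kappa\sigma_3\simeq\sigma_3$, so $\kappa=\one$. Then $\alpha_2\sigma_1\simeq\sigma_1$, which is false.

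(2) Use the inclusions $A_3=(\Spin_3\times\Spin_4)/\mu_2\subset\Spin_7\subset\Spin_8$. It is enough to prove that $\varphi$ and $\varphi'$ are not conjugate in $\Spin_8$. The determinant argument below is the one underlying \cite{CG}, and we claim no novelty for $\Spin_7$ over $p$-adic fields.

We have $\varphi'=\alpha_2\varphi$, where $\{\pm1\}$ is the kernel of $\Spin_8\to\SO_8$. Their common projection to $\SO_8$ is
\[\rho=\one\oplus\alpha_1\oplus\tau_1\oplus(\sigma_2\otimes\sigma_3),\]
where $\tau_i$ is attached to $\sigma_i$ by Lemma \ref{lm dih}(2). That lemma shows that $\one$ is the only common constituent of $\sigma_2\otimes\sigma_2^\vee$ and $\sigma_3\otimes\sigma_3^\vee$, so $\sigma_2\otimes\sigma_3$ is irreducible. The four summands are thus irreducible, orthogonal and pairwise non isomorphic. Their determinants are $\one,\alpha_1,\alpha_1,\one$.

Suppose that $g\varphi g^{-1}=\alpha_2\varphi$. The image of $g$ in $\SO_8$ commutes with $\rho$, so it is $-1$ on a sum $U$ of some of these summands and $1$ on $U^\perp$. In the Clifford algebra, $g$ is a scalar multiple of the product of the vectors of an orthonormal basis of $U$. Therefore $\varphi(w)g\varphi(w)^{-1}=\det(\rho(w)|_U)\,g$. This gives $\alpha_2=\det(\rho|_U)\in\{\one,\alpha_1\}$, a contradiction.
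\end{proof}

\subsection{Three groups of rank three}

Let $C_0\subset\mu_2^3$ be the subgroup of triples with product $1$.

\begin{prop}\label{prop three}
The groups $\PGL_4$, $\SO_6\simeq\SL_4/\mu_2$ and $\SL_2^3/C_0$ are $F$-unacceptable.
\end{prop}
\begin{proof}
Let $\xi$ be an unramified character of order $4$, and $\omega$ a ramified quadratic character.

For $\PGL_4$, take
\[\rho=\one\oplus\one\oplus\xi\oplus\xi\omega,\qquad\rho'=\xi\oplus\xi\oplus\one\oplus\omega.\]
If $\omega(w)=1$, then $\rho'(w)$ is conjugate to $\rho(w)$. If $\omega(w)=-1$, it is conjugate to $\xi(w)\rho(w)$, because $\xi(w)^2=\pm1$. Suppose that $\rho'\simeq\kappa\rho$. Comparing the repeated constituents gives $\kappa=\xi$. Then $\xi^2\in\{\one,\omega\}$, which is false.

For $\SO_6$, let $\tau$ be irreducible and orthogonal, of dimension two and determinant $\xi^2$, with finite image (Lemma \ref{lm dih}(2)). Take $\rho=(\xi\oplus\xi^{-1})\oplus\tau\oplus\tau$. A self-dual subrepresentation contains $\xi$ if and only if it contains $\xi^{-1}$, so it has even dimension. For each $w$, either $\xi(w)=\pm1$ or $\tau(w)$ is a reflection. So Lemma \ref{lm orth} applies.

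Finally, we identify $H=\SL_2^3/C_0$ with the quotient of
\[\{(g_1,g_2,g_3)\in\GL_2^3:\ \det(g_1)\det(g_2)\det(g_3)=1\}\]
by the triples of scalars with product $1$. Put $\rho_1=\one\oplus\xi$ and $\rho_2=\one\oplus\xi\omega$. Let $\rho_3$ be dihedral of type $\xi^2$, with determinant $\xi^2\omega$. The product of the three determinants is trivial, so we get $\varphi=(\rho_1,\rho_2,\rho_3):\we_F\to H$. The center of $H$ is $\{\pm1\}$, where $-1$ acts by changing the sign of any one coordinate. Put $\varphi'=\omega\varphi$.

Let $\omega(w)=-1$. Then $\rho_1(w)$, $\rho_2(w)$ or $\rho_3(w)$ has trace zero, according as $\xi(w)$ is $-1$, $1$ or $\pm i$. So $\varphi(w)$ is conjugate to $-\varphi(w)$, and $\varphi,\varphi'$ are locally conjugate. If they were conjugate, there would be characters $\kappa_i$ with $\kappa_i\rho_i\simeq\rho_i$ and $\kappa_1\kappa_2\kappa_3=\omega$. But $\kappa_1=\kappa_2=\one$, since $\xi$ and $\xi\omega$ have order $4$, and $\kappa_3\in\{\one,\xi^2\}$. This contradicts the fact that $\omega$ is ramified.
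\end{proof}

\section{The converse theorem for split groups}\label{sec main}

We can now prove the following precise form of Theorem A.

\begin{thm}\label{thm main}
Let $G$ be a split connected reductive group over $F$. The following are equivalent.
\begin{enumerate}
\item The converse theorem holds for $G$.
\item Any two $\gamma$-equivalent parameters which are trivial on $\SL_2(\BC)$ and have finite image are conjugate.
\item The group $\wG^{\der}$ is a direct product of groups among $\SL_n$, $\Sp_{2n}$, $\SO_{2n+1}$, $\mathrm{G}_2$ and $\SO_4$.
\item The group $\wG$ is acceptable.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm acc} and Proposition \ref{prop gamma}, (3) and (4) are equivalent and imply (1). Clearly (1) implies (2). Assume (2), which says that $\wG$ is not $F$-unacceptable. We prove (3).

Write $\wG^{\der}=\tH/C$, where $\tH=\prod_j\tH_j$ is a product of simply connected almost simple groups and $C$ is central. For a set $\Theta$ of simple roots, let $\tH_\Theta$ be the derived group of the corresponding Levi subgroup of $\tH$. It is simply connected. By Lemma \ref{lm levi},
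\begin{equation}\label{eq star}
\text{no group }\tH_\Theta/(C\cap\tH_\Theta)\text{ is $F$-unacceptable.}
\end{equation}

\emph{Step 1: reduction to types $A$ and $C$.} A semi-simple group of type $D_4$ is isomorphic to $\Spin_8$, $\SO_8$ or $\PSO_8$. The last two have a Levi subgroup with derived group $\SO_6$. So all three are $F$-unacceptable, by Propositions \ref{prop sp} and \ref{prop three} and Lemma \ref{lm levi}. By \eqref{eq star}, no $\tH_j$ has type $D_n$ with $n\geq4$, or type $E_6$, $E_7$, $E_8$.

If $\tH_j$ has type $F_4$, or $B_n$ with $n\geq3$, it contains a subgroup $\tH_\Theta=\Spin_7$. By \eqref{eq star} and Proposition \ref{prop sp}, $C\cap\tH_j$ is non trivial. This excludes $F_4$, and shows in type $B_n$ that $\SO_{2n+1}$ is a direct factor of $\tH/C$. Factors $\mathrm{G}_2$ are also direct factors. Removing these, we may assume that each $\tH_j$ is special linear or symplectic. We call \emph{support} of $c\in C$ the set of $j$ for which the component $c_j$ is non trivial.

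\emph{Step 2: $C$ is a $2$-group.} Suppose that $c\in C$ has odd prime order $\ell$. For $j$ in its support, we have $\tH_j=\SL_{\ell n_j}$ for some $n_j$. Let $\tH_\Theta\simeq\SL_\ell^r$ be the product, over these $j$, of the block diagonal subgroups $\SL_\ell^{n_j}$. Then $C\cap\tH_\Theta$ is a subgroup of $\mu_\ell^r$ containing $c$, and all coordinates of $c$ are non trivial. Proposition \ref{prop odd} contradicts \eqref{eq star}.

\emph{Step 3: minimal involutions.} Call an involution of $C$ \emph{minimal} if its support is minimal among the supports of involutions of $C$. Since each $\tH_j$ has cyclic center, an involution is determined by its support. By induction on the support, every involution is a product of minimal ones.

Let $c$ be minimal, with support $S$. For $j\in S$, the group $\tH_j$ is $\SL_{2n_j}$ or $\Sp_{2n_j}$. Let $\tH_\Theta$ be the product over $j\in S$ of $\SL_2^{n_j}$ in the first case and of $\Sp_{2n_j}$ in the second. This is a product of symplectic groups, whose center is killed by $2$. By minimality $C\cap\tH_\Theta=\{1,c\}$, and $c=(-1,\dots,-1)$. So \eqref{eq star} and Proposition \ref{prop sp} give $\sum_{j\in S}n_j\leq2$.

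The case $S=\{j\}$, $\tH_j=\SL_4$ is impossible. Indeed $\tH_j/(C\cap\tH_j)$ would be $\SO_6$ or $\PGL_4$, against Proposition \ref{prop three}. Hence $\prod_{j\in S}\tH_j$ is $\SL_2$, $\Sp_4$ or $\SL_2\times\SL_2$.

\emph{Step 4: conclusion.} By Step 3, all involutions of $C$ are supported on factors whose center has order two. The square of an element of $C$ is trivial on these factors, so $C$ has no element of order $4$. Thus $C$ is generated by its minimal involutions.

Suppose that two distinct minimal involutions have supports which meet. Neither support contains the other, so they are of the form $\{i,j\}$ and $\{j,k\}$, and the three factors are $\SL_2$. The intersection of $C$ with their product contains $C_0$. By minimality it is not all of $\mu_2^3$, so it equals $C_0$. Proposition \ref{prop three} then contradicts \eqref{eq star}.

The minimal involutions therefore have disjoint supports. So $\tH/C$ is a direct product of some of the $\tH_j$ and of groups $\SL_2/\mu_2\simeq\SO_3$, $\Sp_4/\mu_2\simeq\SO_5$ and $(\SL_2\times\SL_2)/\mu_2\simeq\SO_4$. This is (3).
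\end{proof}

\section{Non split groups}\label{sec qs}

We first record the part of \cite[Conjecture 6.1]{Mat} which is true in general. It follows at once from Proposition \ref{prop gamma}, and Theorem \ref{thm acc}(2) applied over $K$.

\begin{cor}
Let $G$ be quasi-split with splitting field $K$, and suppose that $\wG$ is acceptable. The semi-simple parts of two $\gamma$-equivalent parameters have $\wG$-conjugate restrictions to $\we_K$.
\end{cor}

\subsection{Unitary and orthogonal groups}

Let $E/F$ be a separable quadratic extension. The finite form of the L-group of $\PU_n(E/F)$ is $\SL_n\rtimes\langle\vartheta\rangle$. Here $\vartheta(g)=Jg^{-T}J^{-1}$, and $J$ is antidiagonal with alternating entries $\pm1$. We view this group inside $\GL_n\rtimes\langle\vartheta\rangle$, and compute in finite forms.

\begin{prop}\label{prop even}
Let $k\geq2$, and let $m$ be an odd divisor of $k$. Then $(\SL_{2k}/\mu_m)\rtimes\langle\vartheta\rangle$ has an unacceptable pair with finite images, whose members are not even conjugate under this whole group. In particular, taking $m=1$, \cite[Conjecture 6.1]{Mat} fails for $\PU_{2k}(E/F)$.
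\end{prop}
\begin{proof}
Use the notation of Section \ref{sec unacc}, with $\alpha_1$ the character of $E/F$. The matrix $J$ is skew-symmetric, so the fixed group of $\vartheta$ is $\Sp_{2k}$. Decompose $\BC^{2k}$ into $k$ orthogonal symplectic planes. On each factor of the resulting subgroup $\GL_2^k$, we have $\vartheta(g)=g/\det g$. Put $\rho=\sigma_2\oplus\sigma_3^{\oplus(k-1)}$, with values in $\SL_2^k\subset\Sp_{2k}$, and define
\[\varphi(w)=\rho(w)\ \text{ if }w\in\we_E,\qquad\varphi(w)=\rho(w)\vartheta\ \text{ otherwise}.\]
Choose $h\in\GL_{2k}$ of determinant $-1$, and put $\varphi'=h\varphi h^{-1}$. It takes values in $\SL_{2k}\rtimes\langle\vartheta\rangle$, because $h\vartheta(h)^{-1}$ has determinant $1$.

For local conjugacy, it suffices to find for each $w$ a matrix of determinant $-1$ commuting with $\varphi(w)$. If $w\in\we_E$, take it in a maximal torus of $\GL_{2k}$ containing $\rho(w)$. Otherwise $\alpha_2(w)=-1$ or $\alpha_3(w)=-1$, so some block $g$ of $\rho(w)$ has trace zero. Let $u\in\GL_2$ exchange the two vectors of an eigenbasis of $g$. Then $\det u=-1$ and $ugu^{-1}=-g$, so $ug\vartheta(u)^{-1}=g$. Extended by the identity on the other planes, $u$ commutes with $\varphi(w)$.

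Now suppose that $\varphi$ and $\varphi'$ are conjugate under $(\SL_{2k}/\mu_m)\rtimes\langle\vartheta\rangle$. As $\vartheta$ commutes with $\varphi$, we have $\varphi'=c\cdot g\varphi g^{-1}$ for some $g\in\SL_{2k}$ and some cocycle $c:\we_F\to\mu_m$. By Lemma \ref{lm dih}(2), the representations $\sigma_2$ and $\sigma_3$ remain irreducible on $\we_E$. They also remain non isomorphic, since $\sigma_3$ is not a twist of $\sigma_2$. On $\we_E$, twisting by the character $c$ preserves $\rho$, whose constituents have dimension two and trivial determinant. So $c^2=1$ on $\we_E$. As $m$ is odd, $c$ is trivial on $\we_E$ and is a coboundary. Changing $g$, we may assume that $c=1$.

Then $u=g^{-1}h$ has determinant $-1$ and commutes with $\varphi$. By the above, $\rho(\we_E)$ and $\rho(\we_F)$ have the same commutant. So $u$ commutes with $\rho(\we_F)$, and therefore with $\vartheta$. Thus $u\in\Sp_{2k}$, which contradicts $\det u=-1$.
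\end{proof}

\begin{prop}\label{prop oddU}
The converse theorem holds for $\PU_n(E/F)$ when $n$ is odd.
\end{prop}
\begin{proof}
Let $\varphi_1,\varphi_2$ be locally conjugate. Their restrictions to $\we_E$ are isomorphic representations, so we may assume that they are equal. We continue with a standard argument (compare \cite[Theorem 8.1]{GGP}). Fix $w\notin\we_E$ and write $\varphi_2(w)=c\varphi_1(w)$. Then $c\in\SL_n$ commutes with $\varphi_1(\we_E)$. Conjugation by $\varphi_1(w)$ on $\GL_n$ has the form $x\mapsto(x^*)^{-1}$, for a linear anti-automorphism $*$ of the matrix algebra. The equality $\varphi_2(w^2)=\varphi_1(w^2)$ says that $c^*=c$.

Let $h$ be a square root of $c$ which is a polynomial in $c$. Then $h$ commutes with $\varphi_1(\we_E)$, and $h\varphi_1(w)h^{-1}=hh^*\varphi_1(w)=\varphi_2(w)$. Since $\det h=\pm1$ and $n$ is odd, one of $\pm h$ lies in $\SL_n$. It conjugates $\varphi_1$ to $\varphi_2$.
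\end{proof}

\begin{prop}\label{prop so4}
The L-group of $\SO_4(E/F)$ has an unacceptable pair with finite images.
\end{prop}
\begin{proof}
The finite form is $\OO_4$, and we need homomorphisms whose determinant is the character $\alpha$ of $E/F$. The group $F^{\times2}$ has index at least $4$ in $F^\times$, and index at most $2$ in $F^\times\cap E^{\times2}$. So there is a quadratic character $\kappa$ of $E^\times$ whose restriction $\delta$ to $F^\times$ is non trivial. Let $\tau$ be irreducible and orthogonal, of dimension two and determinant $\delta$, with finite image (Lemma \ref{lm dih}(2)). Then $\rho=\Ind_{\we_E}^{\we_F}\kappa\oplus\tau$ is orthogonal, with determinant $\alpha\delta\cdot\delta=\alpha$.

If $w\in\we_E$, then $\rho(w)$ has the eigenvalue $\kappa(w)=\pm1$. Otherwise it has determinant $-1$, hence the eigenvalue $-1$. A self-dual subrepresentation of odd dimension would contain a character $\omega$ with $\omega^2=\one$. We would then have $\kappa=\omega\circ N_{E/F}$, and $\delta=\omega^2=\one$. So Lemma \ref{lm orth} applies.
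\end{proof}

Unlike the pair of Proposition \ref{prop even}, this pair is conjugate under the finite form of the L-group.

\begin{lem}\label{lm res}
Let $L/F$ be finite separable and $G'$ quasi-split over $L$. The converse theorem holds for $G=\Res_{L/F}G'$ if and only if it holds for $G'$.
\end{lem}
\begin{proof}
The $\we_F$-group $\wG$ is induced from the $\we_L$-group $\widehat{G'}$. Shapiro's lemma gives a bijection $\varphi\mapsto\varphi_L$ on conjugacy classes of semi-simple homomorphisms \cite[8.4]{BoC}. The $\wG$-conjugacy class of $\varphi(w)$ is a class in $H^1(\langle w\rangle,\wG)$. Decompose $\we_F/\we_L$ into $\langle w\rangle$-orbits, with representatives $g_i$ and lengths $k_i$, and apply Shapiro's lemma to each orbit. We find that this class determines, and is determined by, the $\widehat{G'}$-conjugacy classes of the elements $\varphi_L(g_i^{-1}w^{k_i}g_i)$. So the bijection respects local conjugacy in both directions, and Proposition \ref{prop gamma} concludes.
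\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is Proposition \ref{prop even}. Now let $G$ be semi-simple with $\wG$ acceptable, and decompose $\wG$ as in Theorem \ref{thm acc}(1). The factors are canonical: they are obtained by grouping the almost simple normal subgroups which intersect non trivially. So $\we_F$ permutes them. Only $\SL_n$, $n\geq3$, and $\SO_4$ have a non trivial pinned automorphism, and it is unique.

Hence $G$ is a product of Weil restrictions of split groups with acceptable dual group, of groups $\PU_n$ with $n\geq 3$, and of non split groups $\SO_4$. By Proposition \ref{prop gamma}, the converse theorem holds for a product if and only if it holds for each factor. We conclude by Lemma \ref{lm res}, Theorem \ref{thm main} and Propositions \ref{prop even}, \ref{prop oddU} and \ref{prop so4}.
\end{proof}

\begin{cor}
The converse theorem fails for every absolutely almost simple quasi-split group of type ${}^2D_n$, $n\geq4$, or ${}^2E_6$, over every $F$.
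\end{cor}
\begin{proof}
We apply Lemma \ref{lm levi} to a Levi subgroup containing all the simple roots moved by $\we_F$. Then $\we_F$ acts trivially on its connected center. If $\wG$ is $\SO_{2n}$ or $\PSO_{2n}$, we take derived group $\SO_4$ and use Proposition \ref{prop so4}. If $\wG=\Spin_{2n}$, we take $\Spin_6=\SL_4$. In type $E_6$ we take the Levi subgroup of type $A_5$, whose derived group is $\SL_6/\mu_m$ with $m$ dividing $3$. In these last two cases we use Proposition \ref{prop even}.
\end{proof}

\subsection{Tori}

The dual group of a torus is always acceptable. Here the obstruction is a group familiar from the study of the Hasse principle.

\begin{prop}
Let $T$ be a torus with splitting field $K$, and put $\Gamma=\Gal(K/F)$. Two parameters of $T$ are $\gamma$-equivalent if and only if their quotient in $H^1(\we_F,\widehat T)$ lies in
\[\ker\Big(H^1(\Gamma,\widehat T)\to\prod_{g\in\Gamma}H^1(\langle g\rangle,\widehat T)\Big).\]
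For the norm one torus of a biquadratic extension this group has order two, so the converse theorem fails.
\end{prop}
\begin{proof}
Let $a$ be the quotient cocycle. Local conjugacy means that $a(w)\in(w-1)\widehat T$ for all $w$. Equivalently, $a$ is trivial on $\we_K$ and is a coboundary on each cyclic subgroup of $\Gamma$. In the example, $X^*(T)=\BZ[\Gamma]/\BZ\sum_g g$. So $H^1(\Delta,\widehat T)\simeq H^2(\Delta,X^*(T))\simeq H^3(\Delta,\BZ)$ for each subgroup $\Delta$ of $\Gamma$. This vanishes for cyclic $\Delta$, and has order two for $\Delta=(\BZ/2\BZ)^2$.
\end{proof}

\subsection{Dependence on the field}

Let $L/F$ be the unramified cubic extension. Let $G$ be the quasi-split group with dual group $\wG=\SL_2^3/\langle(-1,-1,-1)\rangle$, on which $\Gal(L/F)=\langle s\rangle$ acts by permuting the factors cyclically. The group $\wG$ is unacceptable.

\begin{prop}
The converse theorem holds for $G$ if and only if $p$ is odd.
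\end{prop}
\begin{proof}
Let $Z=\mu_2^3/\mu_2$ be the center of $\wG$. As Galois modules, $\mu_2^3\simeq\mu_2\times Z$. Shapiro's lemma gives
\[\Hom(L^\times,\mu_2)\simeq\Hom(F^\times,\mu_2)\times H^1(\we_F,Z).\]
If $p$ is odd, both groups of characters have order $4$, so $H^1(\we_F,Z)$ is trivial. Take two locally conjugate homomorphisms. Their projections to $\PGL_2^3\rtimes\we_F$, the L-group of $\Res_{L/F}\SL_2$, are conjugate by Lemma \ref{lm res} and Theorem \ref{thm main}. After conjugation they thus differ by a cocycle in $Z$. It is a coboundary, so they are conjugate.

Let $p=2$. The additive group of the residue field of $L$ is an equivariant quotient of $L^\times$. So $L^\times$ has a quadratic character $\beta$ with $\beta^s\neq\beta$. The characters $\alpha_1=\beta\beta^s$, $\alpha_2=\alpha_1^s$ and $\alpha_3=\alpha_2^s$ are non trivial and have trivial product. They are therefore those of a biquadratic extension of $L$. Let $\sigma_1:\we_L\to\SL_2$ be dihedral of type $\alpha_1$. By Shapiro's lemma, $\sigma_1$ and $\alpha_2$ give a homomorphism $\varphi:\we_F\to{}^LG$ and a cocycle $c:\we_F\to Z$. On $\we_L$ we have
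\[\varphi=(\sigma_1,\sigma_2,\sigma_3),\qquad c\varphi=(\alpha_2\sigma_1,\alpha_3\sigma_2,\alpha_1\sigma_3),\]
with $\sigma_i$ dihedral of type $\alpha_i$.

If $w\notin\we_L$, then $w-1$ is bijective on $Z$, so $c(w)\varphi(w)$ is $Z$-conjugate to $\varphi(w)$. If $w\in\we_L$, either $c(w)=1$ or two of the $\sigma_i(w)$ have trace zero. In the second case $\varphi(w)$ is conjugate to all its multiples by $Z$. So $\varphi$ and $c\varphi$ are locally conjugate. By Lemma \ref{lm dih}(3), a global conjugacy would give a character of $\we_L$ lying in
\[\alpha_2\{\one,\alpha_1\}\cap\alpha_3\{\one,\alpha_2\}\cap\alpha_1\{\one,\alpha_3\}=\{\alpha_2,\alpha_3\}\cap\{\alpha_3,\alpha_1\}\cap\{\alpha_1,\alpha_2\},\]
and this set is empty.
\end{proof}

\end{document}
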